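\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Typ}{\operatorname{Typ}}

\begin{document}
\title{The type semigroups of amenable ample groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Type semigroup, Refinement monoid, Amenable groupoid.}

\begin{abstract}
Ara, Bosa, Pardo and Sims realized each finitely generated conical refinement monoid as the type semigroup of an amenable ample Hausdorff groupoid. We realize every countable direct limit of such monoids, and do so by an action of an elementary amenable group. We also show that a countable weakly divisible conical refinement monoid is the type semigroup of an amenable ample Hausdorff groupoid if and only if it is almost unperforated, and that the groupoid can then be chosen principal. This determines the simple monoids that occur. Almost unperforation and separativity are shown to be necessary without any assumption of divisibility or minimality.
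\end{abstract}
\maketitle

\section*{Introduction.}

The type semigroup $\Typ(\G)$ of an ample groupoid $\G$ records its compact open sets of units up to equidecomposability. It is a conical refinement monoid, and Wehrung proved that every countable conical refinement monoid has this form \cite[Theorem 4.8.9]{Weh}. His construction does not address amenability. Ara, Bosa, Pardo and Sims used adaptable separated graphs to obtain amenable Hausdorff groupoids for all \emph{finitely generated} conical refinement monoids \cite[Proposition 6.2, Theorem 7.5 and Corollary 7.6]{ABPS}.

It has recently become clear that amenability restricts the type semigroup. Boldrini and Prasad constructed minimal actions without comparison \cite{BP}, whereas Glasner and Liu proved comparison for zero-dimensional actions of amenable groups \cite{GL}. Their method was extended to minimal principal amenable groupoids by Elek and Tim\'ar \cite{ET}. Liu, Ma and Wu showed that $3a\le 2b$ implies $a\le b$ in the type semigroup of an amenable ample Hausdorff groupoid, and deduced almost unperforation in the minimal case \cite[Theorem B]{LMW}. This leaves the problem of finding the monoids that do occur.

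In this paper we solve that problem for two classes of monoids. The first consists of the \emph{tame} monoids of Ara and Goodearl \cite{AG}, the direct limits of finitely generated conical refinement monoids. It contains all dimension monoids and all primely generated conical refinement monoids \cite{AP16}. We prove in Theorem~\ref{thm:tame} that every countable tame monoid is the type semigroup of an action of a countable elementary amenable group on a locally compact zero-dimensional space. This enlarges the class of monoids realized in \cite{ABPS}, and it replaces an amenable groupoid by an amenable group. For the parallel problem of realization by regular rings, Ara, Bosa, Cantier, Pardo and Vilalta treat direct limits with free-injective connecting maps \cite{ABCPV}. We need no condition on the connecting maps, but we prove nothing about regular rings.

The second class consists of the \emph{weakly divisible} monoids, and includes monoids that are not tame. Theorem~\ref{thm:divisible} says that a countable weakly divisible conical refinement monoid is the type semigroup of an amenable ample Hausdorff groupoid exactly when it is almost unperforated, and that a principal groupoid then exists. The simple case follows (Corollary~\ref{cor:simple}). For necessity we show that, in any refinement monoid, the three-to-two implication above forces almost unperforation and separativity. This removes minimality from the almost unperforation theorem of \cite{LMW}. We do not decide whether almost unperforation is sufficient for monoids outside both classes.

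The two constructions are independent. For tame monoids we take from \cite{ABPS} the idea of implementing relations $v=v+q$ by commuting loops. We drop the auxiliary variables used there, allow connectors to form cycles, and grade the connectors. The grading yields an amenable group, and the freedom to add loops lets us lift arbitrary monoid homomorphisms. For weakly divisible monoids we start from a monoid-valued measure in the sense of Dobbertin \cite{Dob}. We then rewire finitely many equidecompositions so that they run either inside finite towers or along long chains.

\medskip

The paper is arranged as follows. Section~\ref{sec:prelim} fixes terminology and states the results we quote. Section~\ref{sec:comparison} establishes the necessary conditions. Section~\ref{sec:graphs} attaches a group action to an absorption graph and lifts homomorphisms. Section~\ref{sec:schemes} contains the rewiring argument, and Section~\ref{sec:range} the realization theorems.

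\section{Preliminaries.}\label{sec:prelim}

\subsection{Commutative monoids.}
Put $\N=\{1,2,\dots\}$ and $\Z^+=\N\cup\{0\}$. Monoids are commutative, and $x\le y$ means that $x+z=y$ for some $z$. A monoid $M$ is \emph{conical} if $x+y=0$ forces $x=y=0$. It has \emph{refinement} if any equality $a_1+a_2=b_1+b_2$ admits elements $c_{ij}$ with $a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$. We call $M$
\begin{itemize}
\item \emph{almost unperforated} if $(k+1)a\le kb$, with $k\in\N$, implies $a\le b$;
\item \emph{separative} if $a+2c=b+2c$ implies $a+c=b+c$ (see \cite[Lemma 2.1]{AGOP} for equivalent forms);
\item \emph{weakly divisible} if every element has the form $2y+3z$;
\item \emph{simple} if $M\neq0$ and, for all $x$ and all $y\ne0$, we have $x\le ny$ for some $n$.
\end{itemize}

The next lemma goes back to Wehrung \cite[Section 1]{Weh92}.

\begin{lemma}\label{lem:wehrung}
Let $M$ be a refinement monoid and $n\in\N$.
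\begin{enumerate}
\item If $x\le nc$, then $c=c_0+\dots+c_n$ with $x=\sum_j jc_j$. In particular, some $d$ satisfies $d\le x$, $d\le c$ and $x\le nd$.
\item If $p+c=q+c$, then $p=d+p'$ and $q=d+q'$, where $p'+c=q'+c$, $np'\le c$ and $nq'\le c$. In particular, if $p+c\le q+c$, then $p\le q+e$ with $ne\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The case $n=1$ is clear. If $x\le(n+1)c$, write $x=x'+x''$ with $x'\le nc$ and $x''\le c$, and take $c_0,\dots,c_n$ for $x'$. Split $c_j=c_j'+c_j''$ so that $x''=\sum c_j'$. The elements $c_j''+c_{j-1}'$, with undefined terms read as $0$, work for $x$. For the last assertion take $d=c_1+\dots+c_n$.

(2) Start with $(p_0,q_0,c_0)=(p,q,c)$. Refining $p_k+c_k=q_k+c_k$ gives $p_k=d_k+p_{k+1}$, $q_k=d_k+q_{k+1}$ and $c_k=p_{k+1}+c_{k+1}=q_{k+1}+c_{k+1}$. Then $c=c_n+p_1+\dots+p_n\ge np_n$, and likewise for $q$. Take $p'=p_n$ and $q'=q_n$.
\end{proof}

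\begin{lemma}\label{lem:divide}
If $M$ is weakly divisible, $x\in M$ and $n\in\N$, then $nw\le x\le(n+1)w$ for some $w\in M$.
\end{lemma}

\begin{proof}
Iterating the definition gives $x=\sum n_ix_i$ with all $n_i\ge n^2$. Write $n_i=na_i+(n+1)b_i$ with $a_i,b_i\in\Z^+$, and put $w=\sum(a_i+b_i)x_i$.
\end{proof}

For real $\lambda>0$, write $x\preceq\lambda y$ if $\tau(x)\le\lambda\tau(y)$ for every homomorphism $\tau\colon M\to[0,\infty]$.

\begin{lemma}\label{lem:states}
If $M$ is almost unperforated and $x\preceq\lambda y$ with $\lambda<1$, then $x\le y$.
\end{lemma}

\begin{proof}
Use the homomorphism that is $0$ below the multiples of $y$ and $\infty$ elsewhere to see that $x\le ny$ for some $n$. Also $\tau(x)<\tau(y)$ whenever $\tau(y)=1$. By \cite[Proposition 2.1]{OPR}, these two conditions imply $(k+1)x\le ky$ for some $k$.
\end{proof}

\subsection{Adaptable separated graphs.}
Every finitely generated conical refinement monoid is the monoid of an adaptable separated graph \cite[Theorem 2.1]{ABP}. We only use the shape of the resulting presentation, which can be read off from \cite[Definitions 1.1 and 1.3]{ABPS}. The two cases below correspond to free and regular vertices.

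\begin{theorem}[\cite{ABP}]\label{thm:ABP}
A finitely generated conical refinement monoid $M$ has a presentation in which each relation is of one of the forms
\[
v=v+q\qquad\text{or}\qquad v=w+w'+y.
\]
Here $v,w,w'$ are generators with $v\le w$ and $v\le w'$ in $M$, and $q,y$ are finite sums of generators.
\end{theorem}

\subsection{Ample groupoids and type semigroups.}
An \'etale groupoid $\G$ with locally compact Hausdorff unit space is \emph{ample} if its compact open bisections form a basis. The monoid $\Typ(\G)$ has a generator $[U]$ for each compact open $U\subseteq\G^{(0)}$. Its relations are $[\emptyset]=0$, $[U\sqcup V]=[U]+[V]$, and $[s(W)]=[r(W)]$ for compact open bisections $W$. For a transformation groupoid $\Gamma\ltimes X$ the last relations may be replaced by $[gU]=[U]$, $g\in\Gamma$.

Amenability means topological amenability \cite{ADR}. It passes to open subgroupoids, and $\Gamma\ltimes X$ is amenable when $\Gamma$ is. A principal groupoid, viewed as an equivalence relation, is amenable if there is a sequence of continuous systems $(m_x^n)_x$ of probability measures on its classes such that $\|m^n_x-m^n_y\|_1\to0$ uniformly for $(x,y)$ in compact subsets of the groupoid.

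\begin{theorem}[{\cite[Theorem B]{LMW}}]\label{thm:LMW}
If $\G$ is an amenable ample Hausdorff groupoid with compact unit space, then $3a\le2b$ implies $a\le b$ in $\Typ(\G)$.
\end{theorem}

\section{Comparison and cancellation in refinement monoids}\label{sec:comparison}

In this section we extract from Theorem~\ref{thm:LMW} the necessary conditions announced above. For simple monoids, almost unperforation follows from the theory of weak comparability (see \cite{AP96} and \cite[Lemma 2.10]{LMW}). Separativity of unperforated refinement monoids is due to Chen \cite{Chen}. We begin with an approximate matching whose constant does not depend on the accuracy.

\begin{lemma}\label{lem:matching}
Suppose that $ka\le kb$ in a refinement monoid, and let $\ell\in\N$. Then $a=d+a'$ and $b=d+b'$ with $\ell a'\le 2kd$.
\end{lemma}

\begin{proof}
Put $a_0=a$, $b_0=b$, $f_0=0$, and suppose that $ka_i\le kb_i+f_i$. Then $a_i$ is the sum of an element below $kb_i$ and an element below $f_i$. Lemma~\ref{lem:wehrung}(1) gives
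\[
a_i=d_i+a_{i+1},\qquad b_i=d_i+b_{i+1},\qquad a_i\le kd_i+f_i.
\]
Now $ka_{i+1}+kd_i\le kb_{i+1}+f_i+kd_i$. By Lemma~\ref{lem:wehrung}(2), we have $ka_{i+1}\le kb_{i+1}+f_{i+1}$, where $f_{i+1}=f_i+e_i$ and $\ell e_i\le kd_i$.

Let $d=d_0+\dots+d_{\ell-1}$, so that $\ell f_\ell\le kd$. Summing the inequalities $a_\ell\le kd_i+f_\ell$ over $0\le i<\ell$ gives $\ell a_\ell\le2kd$. Take $a'=a_\ell$ and $b'=b_\ell$.
\end{proof}

\begin{theorem}\label{thm:32}
Let $M$ be a refinement monoid in which $3a\le2b$ implies $a\le b$. Then $M$ is almost unperforated and separative. In particular, every almost unperforated refinement monoid is separative.
\end{theorem}

\begin{proof}
Suppose that $(k+1)a\le kb$. Choose $j$ with $2^j\ge3k^2$ and put $N=3^j$. Applying the hypothesis $j$ times shows that
\begin{equation}\label{eq:weak}
Nx\le3k^2z\quad\Longrightarrow\quad x\le z.
\end{equation}
By Lemma~\ref{lem:matching}, write $a=d+a'$ and $b=d+b'$ with $2Na'\le2kd$. We have $d+kd\le kb'+kd$, so Lemma~\ref{lem:wehrung}(2) gives $d\le kb'+e$ with $2Ne\le kd$. The element $y=a'+e$ therefore satisfies
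\[
2Ny\le3kd\le3k^2(b'+y).
\]
By \eqref{eq:weak}, $y\le d$ and $2y\le b'+y$. Writing $d=d_0+y$, we obtain
\[
a\le d+y=d_0+2y\le d_0+y+b'=b.
\]

For separativity, suppose that $a+2c=b+2c$. Lemma~\ref{lem:wehrung}(2) gives $a+c=d+f$ and $b+c=d+f'$, with $f+c=f'+c$ and $3f\le c$. Hence
\begin{equation}\label{eq:small}
a+c+f=a+c+f'=d+f+f'=b+c+f.
\end{equation}
If $c=2w$, then $f\le w$ by hypothesis. This proves that $a+4w=b+4w$ always implies $a+3w=b+3w$. For general $c$, write $c=3f+c'$. Then \eqref{eq:small} reads $(a+c')+4f=(b+c')+4f$. Removing one copy of $f$ gives $a+c=b+c$.
\end{proof}

\begin{corollary}\label{cor:necessary}
The type semigroup of every amenable ample Hausdorff groupoid is almost unperforated and separative.
\end{corollary}

\begin{proof}
An inequality $3a\le2b$ involves finitely many generators and relations. It thus holds already in $\Typ(\G|_U)$ for some compact open set $U$ of units. Apply Theorem~\ref{thm:LMW} to $\G|_U$, and then Theorem~\ref{thm:32} to $\Typ(\G)$.
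\end{proof}

\section{The group action associated to an absorption graph}\label{sec:graphs}

We now introduce the building blocks for tame monoids. Their path spaces are modelled on the free components in \cite{ABPS}.

\subsection{Absorption graphs.}
\begin{definition}
An \emph{absorption graph} $E$ consists of a finite set $E^0$ of vertices, a finite set $L_v$ of \emph{loops} for each $v\in E^0$, and a finite nonempty set $B_\alpha$ of \emph{connectors} for each loop $\alpha$. Each connector $\beta$ has a range $r(\beta)\in E^0$ and a degree $d(\beta)\in\N$. With $q_\alpha=\sum_{\beta\in B_\alpha}r(\beta)$, we put
\[
M(E)=\langle\, E^0 : v=v+q_\alpha\text{ for } v\in E^0,\ \alpha\in L_v\,\rangle.
\]
\end{definition}

\begin{lemma}\label{lem:sequence}
Every countable tame monoid $M$ is the limit of a sequence $M(E_1)\to M(E_2)\to\cdots$, where the $E_k$ are absorption graphs.
\end{lemma}

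\begin{proof}
Consider a relation $v=w+w'+y$ in Theorem~\ref{thm:ABP}. Since $2v\le v$, there is a sum of generators $z$ with $v=2v+z$. The relations
\[
v=v+(z+w+w'+y),\qquad w=w+(v+z)
\]
hold in the monoid, the second because $v\le w$. Together they imply the original relation. So every finitely generated conical refinement monoid is presented by relations of the form $v=v+q$. Taking finite parts of this presentation, and giving all connectors degree $1$, we see that it is a direct limit of monoids $M(E)$.

Consequently, every homomorphism from a finitely presented monoid to $M$ factors through some $M(E)$. Enumerate $M$. Given $M(E_k)\to M$, let $N_k$ be the submonoid generated by its image and the $k$-th element of $M$. By R\'edei's theorem, finitely generated commutative monoids are finitely presented. The inclusion of $N_k$ therefore factors as $N_k\to M(E_{k+1})\to M$. The resulting interlaced sequence has limit $\bigcup_kN_k=M$.
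\end{proof}

\begin{lemma}\label{lem:split}
Let $(p_l)$ be a finite list of vertices of an absorption graph $F$. Let $q$ be an element of the free monoid on $F^0$ such that $\sum p_l+q=\sum p_l$ in $M(F)$. Then there are $a_l,b_l$ in the free monoid such that $p_l+a_l=p_l=p_l+b_l$ in $M(F)$, and $q+\sum b_l=\sum a_l$ in the free monoid.
\end{lemma}

\begin{proof}
Let $H$ be the set of vertices reachable from the $p_l$ along connectors, including the $p_l$ themselves. Each $w\in H$ lies below some $p_l$ in $M(F)$, and then $p_l+q_\alpha=p_l$ for all $\alpha\in L_w$.

In the free monoid, $\sum p_l$ is joined to $\sum p_l+q$ by moves that add or subtract $q_\alpha$, $\alpha\in L_w$, in the presence of $w$. All intermediate elements are supported on $H$, so $w\in H$ in each move. Assign each move to an index $l$ with $w\le p_l$. Let $a_l$ collect the additions and $b_l$ the subtractions assigned to $l$.
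\end{proof}

\subsection{The path space.}
A \emph{step} from $v$ is a symbol $\alpha^m\beta$ with $\alpha\in L_v$, $\beta\in B_\alpha$ and \emph{exponent} $m\in\Z^+$. It ends at $r(\beta)$. Let $X_v$ be the set of finite or infinite sequences of consecutive steps starting at $v$, including the empty one, and put $X(E)=\bigsqcup_vX_v$. Finite sequences are called \emph{c-paths}. The degree $d(x)\in\Z^+\cup\{\infty\}$ of a sequence is the sum of the degrees of its connectors.

Let $T_v^N\subseteq X_v$ consist of the empty sequence and the sequences whose first exponent is at least $N$. Then $T_v^0=X_v$ and
\begin{equation}\label{eq:subdivide}
T_v^N=T_v^{N+1}\sqcup\bigsqcup_{\alpha\in L_v}\bigsqcup_{\beta\in B_\alpha}\alpha^N\beta\,T^0_{r(\beta)}.
\end{equation}
Under these subdivisions the \emph{cylinders} $\gamma T^N_{r(\gamma)}$, for c-paths $\gamma$, form a locally finite forest whose space of infinite branches is $X(E)$. Thus $X(E)$ is a compact metrizable space, its clopen sets are the finite disjoint unions of cylinders, and the c-paths are dense.

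\begin{definition}
An \emph{$E$-family} on a compact zero-dimensional space $Y$ is a clopen partition $Y=\bigsqcup_vP_v$, together with open continuous injections $\alpha\colon P_v\to P_v$ and $\beta\colon P_{r(\beta)}\to P_v$ for $\alpha\in L_v$ and $\beta\in B_\alpha$, such that
\begin{enumerate}
\item[(F1)] $P_v=\alpha(P_v)\sqcup\bigsqcup_{\beta\in B_\alpha}\beta(P_{r(\beta)})$ for each $\alpha\in L_v$;
\item[(F2)] $\alpha\alpha'=\alpha'\alpha$ and $\alpha'\beta=\beta$ for distinct $\alpha,\alpha'\in L_v$ and $\beta\in B_\alpha$.
\end{enumerate}
A \emph{word} is a formal product of loops, connectors and their inverses. It defines a partial homeomorphism in each family. Its degree is defined additively, with $d(\alpha)=0$.
\end{definition}

The space $X(E)$ carries such a family, with $P_v=X_v$. A connector $\beta\in B_\alpha$ prefixes the step $\alpha^0\beta$. A loop $\alpha$ raises the first exponent by one on the sequences that begin with some $\alpha^m\beta$, and it fixes all other sequences in $X_v$.

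\begin{lemma}\label{lem:universal}
For every $E$-family on $Y$ there is a continuous map $\pi\colon Y\to X(E)$ with $\pi^{-1}(X_v)=P_v$ and $\pi w=w\pi$, with equal domains, for all words $w$. If $w$ is the identity near $x\in X(E)$, then $w$ fixes $\pi^{-1}(x)$ pointwise. Moreover, the germs at a c-path of the words fixing it commute.
\end{lemma}

\begin{proof}
For a fixed $\alpha\in L_v$, the sets $\alpha^m\beta(P_{r(\beta)})$ partition the sets $\alpha^m(P_v)\setminus\alpha^{m+1}(P_v)$, by (F1). By (F2) they are fixed pointwise by any other loop $\alpha'$ at $v$, so they lie in $\bigcap_n\alpha'^{\,n}(P_v)$. Hence all the sets $\alpha^m\beta(P_{r(\beta)})$ are pairwise disjoint. Removing from $P_v$ those with $m<N$ defines sets $T_v^N(Y)$ that satisfy \eqref{eq:subdivide}. This gives cylinders in $Y$, and thus the map $\pi$.

By construction $\pi$ intertwines the connectors, and it intertwines the loops on the sets $\alpha^m\beta(P_{r(\beta)})$. By injectivity, (F1) and (F2), a loop sends a point lying in none of these sets to another such point. So $\pi$ intertwines the loops everywhere. The ranges of connectors, and hence those of loops, correspond under $\pi$. The first assertion follows.

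Let $w$ have length $\ell$ and be defined at $x$. On a nonempty c-path, each letter only adds a first step, removes it, or changes its exponent by at most one, and it does so in the same way in every family. If $x$ begins with a c-path $\nu$ of $\ell+1$ steps, there is therefore a c-path $\gamma$ such that $w(\nu y)=\gamma y$ for all $y\in P_{r(\nu)}$, in every family. If $w$ is the identity near $x$, it fixes some c-path extending $\nu$, so $\gamma=\nu$.

Suppose instead that $x=\nu$ is a c-path ending at $u$. When the prefix has been used up, the next letter cannot be the inverse of a connector, since $w$ is defined at $x$. The loops at $u$ and their inverses send $T_u^{N}(Y)$ into $T_u^{N-1}(Y)$, and they commute. So there are a c-path $\gamma$ and integers $k_\alpha$ such that, in every family,
\[
w(\nu y)=\gamma\Big(\prod_{\alpha\in L_u}\alpha^{k_\alpha}\Big)y\qquad(y\in T_u^{\ell+1}(Y)).
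\]
If $w$ fixes $x$, then $\gamma=\nu$, which proves the last assertion. If $w$ is the identity near $x$, testing it on $\nu\,\alpha^N\beta$ for large $N$ gives $k_\alpha=0$ for all $\alpha$.
\end{proof}

\subsection{The group and its amenability.}
Put $\widetilde X(E)=X(E)\times\Z\times\N$, and let $\B(E)$ be its Boolean ring of compact open sets. Let $\Gamma_0(E)$ be the countable group of compactly supported homeomorphisms that are locally of the form
\begin{equation}\label{eq:local}
(x,n,i)\longmapsto(wx,\,n-d(w),\,j)
\end{equation}
for a word $w$ and some $j\in\N$. It is normalized by the translations of the second coordinate. We set $\Gamma(E)=\Gamma_0(E)\rtimes\Z$.

\begin{proposition}\label{prop:typ}
The assignment $v\mapsto[X_v\times\{0\}\times\{1\}]$ defines an isomorphism $M(E)\cong\Typ(\Gamma(E)\ltimes\widetilde X(E))$.
\end{proposition}

\begin{proof}
For $i\ne j$, a map \eqref{eq:local} on a compact open set extends to an involution in $\Gamma_0(E)$. So the class of $U\times\{n\}\times\{i\}$ does not depend on $(n,i)$, and it is unchanged when a word defined on $U$ is applied. By (F1) the assignment is a homomorphism. It is onto, because $\gamma T_u^N=\gamma(\prod_{\alpha\in L_u}\alpha^N)(X_u)$ for $u=r(\gamma)$.

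Give $\gamma T_u^N$ the value $u\in M(E)$. These values are additive under \eqref{eq:subdivide}, so they extend to a finitely additive measure on clopen sets. Connectors preserve this measure, and so do loops on cylinders with $\gamma$ nonempty. The set $\alpha(T_v^N)$ is the right-hand side of \eqref{eq:subdivide} with the terms for $\alpha$ omitted, so it too has measure $v$. The measure thus induces a left inverse of our homomorphism.
\end{proof}

The next proof filters a group by its germs, as is customary for Houghton's groups.

\begin{proposition}\label{prop:amenable}
The group $\Gamma(E)$ is elementary amenable.
\end{proposition}

\begin{proof}
It suffices to treat a finitely generated subgroup $\Delta$ of $\Gamma_0(E)$. Define the \emph{level} of $(x,n,i)$ to be $n+d(x)$. It is preserved by $\Delta$. Since connectors have positive degree, the points of level at most $k$ form a closed set, in which the points of level $k$ are isolated. Let $\Delta_k$ be the normal subgroup of elements that are the identity near every point of level at most $k$. The generators have compact support, so $\Delta_k=\Delta$ for all sufficiently negative $k$.

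For $g\in\Delta_{k-1}$, the points of level at most $k$ at which $g$ has a nontrivial germ form a compact set of points of level $k$. This set is finite. So $\Delta_{k-1}$ acts on the points of level $k$ by finitely supported permutations. The kernel of this action maps to a direct sum of groups of germs, which are abelian by Lemma~\ref{lem:universal}, and the kernel of that map is $\Delta_k$. Thus $\Delta_{k-1}/\Delta_k$ is abelian-by-(locally finite).

It remains to see that the series reaches the trivial group. Describe the generators and their inverses by \eqref{eq:local} on finitely many sets $\nu T^N_{r(\nu)}\times\{n\}\times\{i\}$ covering their supports. Take $k$ so large that $n+d(\nu)\le k$ for all these sets, and that the second coordinate stays at most $k$ while the words are applied letter by letter.

Call $\gamma X_{r(\gamma)}\times\{n\}\times\{i\}$ a \emph{block} if $n+d(\gamma)>k$, while $\gamma$ is nonempty and no proper prefix of $\gamma$, including the empty one, satisfies this inequality. A block lies inside or outside each of the chosen sets, and the letters never remove the last step of $\gamma$. Hence every element of $\Delta$ permutes the blocks by replacing prefixes. In particular, it is the identity on a block as soon as it fixes $(\gamma,n,i)$. This point has level at most $k+D$, where $D$ bounds the degrees of connectors. Points outside the blocks have level at most $k$ or are fixed by $\Delta$. Therefore $\Delta_{k+D}$ is trivial.
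\end{proof}

\subsection{Lifting homomorphisms.}
\begin{proposition}\label{prop:lift}
Let $E,F$ be absorption graphs and $f\colon M(E)\to M(F)$ a homomorphism. After adding to $F$ finitely many loops and connectors that do not change $M(F)$, there are a group homomorphism $\Gamma(E)\to\Gamma(F)$ and an equivariant homomorphism of Boolean rings $\B(E)\to\B(F)$ that induce $f$.
\end{proposition}

\begin{proof}
Write $f(v)=\sum_{l\in I_v}p_l$, where $p_l\in F^0$ and the $I_v$ are disjoint finite subsets of $\N$. Fix $\alpha\in L_v$, and put
\[
J=\{(\beta,l'):\beta\in B_\alpha,\ l'\in I_{r(\beta)}\},\qquad q=\sum_{(\beta,l')\in J}p_{l'}.
\]
Lemma~\ref{lem:split} applies to $(p_l)_{l\in I_v}$ and $q$, and gives elements $a_l,b_l$. Add new loops $\alpha_l^+$ and $\alpha_l^-$ at $p_l$ with $q_{\alpha_l^+}=a_l$ and $q_{\alpha_l^-}=b_l$. When $a_l$ or $b_l$ is zero, add nothing and read the corresponding loop as the identity. The new relations already hold in $M(F)$.

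Let $B^\pm$ be the set of connectors of all the $\alpha_l^\pm$. The equality $q+\sum b_l=\sum a_l$ provides a bijection $\kappa\colon J\sqcup B^-\to B^+$ such that $\kappa(\beta,l')$ has range $p_{l'}$, and $\kappa(\delta)$ has range $r(\delta)$ for $\delta\in B^-$. Give $\delta$ and $\kappa(\delta)$ degree $1$, and give $\kappa(\beta,l')$ degree $d(\beta)$. Do all this for each loop of $E$, using different new loops each time.

We define an $E$-family on $Y=\bigsqcup_vP_v$, where
\[
P_v=\bigsqcup_{l\in I_v}X_{p_l}\times\{l\}\subseteq X(F)\times\N.
\]
For $\alpha\in L_v$ as above, let $U^\pm\colon P_v\to P_v$ act as $\alpha_l^\pm$ on the $l$-th summand, and regard the connectors of $\alpha_l^\pm$ as maps into that summand. Put
\[
\widehat\beta(x,l')=\kappa(\beta,l')x,\qquad
\widehat\alpha(U^-y)=U^+y,\qquad
\widehat\alpha(\delta x)=\kappa(\delta)x\quad(\delta\in B^-).
\]
Then (F1) holds because $\kappa$ is a bijection. Let $R_\alpha$ be the set of $(x,l)\in P_v$ such that the first step of $x$ belongs to $\alpha_l^+$ or $\alpha_l^-$. The injection $\widehat\alpha$ fixes all points outside $R_\alpha$, and $R_\alpha$ contains the range of $\widehat\beta$ for $\beta\in B_\alpha$. The sets $R_\alpha$ are pairwise disjoint, so (F2) holds. Note that $\widehat\alpha$ and $\widehat\beta$ are locally given by words of $F$ of degrees $0$ and $d(\beta)$.

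Using a bijection $\N\times\N\to\N$, identify $\widetilde Y=Y\times\Z\times\N$ with a clopen subset of $\widetilde X(F)$. Lemma~\ref{lem:universal} gives a proper map $\pi\times\mathrm{id}\colon\widetilde Y\to\widetilde X(E)$, and taking preimages defines $\B(E)\to\B(F)$. If $g\in\Gamma_0(E)$ is given by \eqref{eq:local} on an open set, define $\widehat g$ on the preimage of that set by the same formula, evaluated in the new family. Let $\widehat g$ be the identity off $\widetilde Y$. By Lemma~\ref{lem:universal}, $\widehat g$ does not depend on the choice of words, and hence $g\mapsto\widehat g$ is multiplicative. Since degrees are preserved, $\widehat g\in\Gamma_0(F)$. Both maps commute with the translations of $\Z$, and the induced map of type semigroups sends $v$ to $\sum_{l\in I_v}p_l=f(v)$.
\end{proof}

\section{Amenable realizations of schemes}\label{sec:schemes}

Throughout this section $M\neq0$ is a countable conical refinement monoid that is weakly divisible and almost unperforated. By Theorem~\ref{thm:32} it is separative.

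We fix a second countable, locally compact, zero-dimensional Hausdorff space $X$ and a finitely additive map $\mu$ from its compact open sets to $M$, with the following properties:
\begin{enumerate}
\item[(V1)] $\mu(U)=0$ only for $U=\emptyset$;
\item[(V2)] if $\mu(U)=x+y$, then $U=V\sqcup W$ with $\mu(V)=x$ and $\mu(W)=y$;
\item[(V3)] every $x\in M$ is the measure of a set disjoint from any prescribed compact set.
\end{enumerate}
This is Dobbertin's construction \cite{Dob}. Start with a Boolean ring having infinitely many atoms of each nonzero measure. To meet one instance of (V2), split the atoms of $U$ according to a refinement matrix and discard the pieces of measure zero. Countably many such steps meet all instances, and $X$ is the Stone space of the union. By weak divisibility $X$ has no isolated points, so sets of equal measure are homeomorphic.

\subsection{Schemes and their limits.}
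\begin{definition}
A \emph{scheme} $\Sigma$ is a finite set of \emph{letters} $e$, each equipped with compact open sets $A_e,B_e$ of equal measure. A \emph{realization} assigns to each letter a homeomorphism $A_e\to B_e$, which need not preserve $\mu$.

\emph{Terms}, each with a domain and a range, are built from letters, their inverses and identities of compact open sets by two operations. We may compose two terms when the range of one equals the domain of the other. We may take the union of two terms with disjoint domains and disjoint ranges.

A \emph{refinement} of $\Sigma$ is a scheme $\Sigma'$ together with a $\Sigma'$-term from $A_e$ to $B_e$ for every $e\in\Sigma$.
\end{definition}

The domain and range of a term have equal measure, and any realization turns the term into a homeomorphism between them. So refinements can be composed, and realizations of $\Sigma'$ induce realizations of $\Sigma$. In a realization, a \emph{word} is a product of letters and their inverses on its largest domain. Every term is locally a word, of length bounded independently of the realization.

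We say that $\Sigma'$ \emph{decides} a $\Sigma$-term $t$ on a compact open subset $C$ of its domain if there is a set $D$, with $\mu(D)=\mu(C)$, such that $t(C)=D$ in every realization of $\Sigma'$.

\begin{lemma}\label{lem:decide}
For every $t$ and $C$, some refinement decides $t$ on $C$.
\end{lemma}

\begin{proof}
Call a refinement a \emph{splitting} if it replaces each letter by a union of letters. We show by induction on $t$ that every splitting has a further splitting which decides $t$ on $C$. Identities need no argument. If $t$ is a letter, it has been split into letters $e_i$. By (V2) we can split each $e_i$ in two, with domains $A_{e_i}\cap C$ and $A_{e_i}\setminus C$. Inverses of letters are treated symmetrically. For a composite or a union, apply the induction hypothesis twice.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\Sigma_1,\Sigma_2,\dots$ be successive refinements. Suppose that every letter of every $\Sigma_n$, and its inverse, is eventually decided on each compact open subset of its domain. Then the $\Sigma_n$ have $\mu$-preserving realizations, each induced by the next.
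\end{lemma}

\begin{proof}
Any finitely many decided values are attained simultaneously, in a realization of $\Sigma_m$ for large $m$. So the decided values of a letter $e$ form a $\mu$-preserving isomorphism between the clopen algebras of $A_e$ and $B_e$. This defines a homeomorphism $A_e\to B_e$. Evaluating a term on a compact open set uses finitely many decided values. The identities that express the letters of $\Sigma_n$ by $\Sigma_{n+1}$-terms therefore pass to these homeomorphisms.
\end{proof}

\subsection{Castles.}
We borrow the language of towers and castles from topological dynamics (see \cite{Kerr}). Fix a scheme $\Sigma$ and put $U=\bigcup_e(A_e\cup B_e)$. A \emph{castle} is a finite partition of $U$ into compact open \emph{levels}, each inside or outside every $A_e$ and $B_e$. The levels are grouped into \emph{towers}, and all levels of a tower $s$ have the same measure $y_s$. The \emph{height} of a tower is its number of levels.

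By (V2), a decomposition of $y_s$ lets us \emph{slice} $s$ into towers of the same height; empty ones are discarded. Towers whose levels have equal measure can be \emph{merged}. Given a letter $e$, let $a_s$ and $b_s$ count the levels of $s$ in $A_e$ and in $B_e$. Put $g_s=a_s-b_s$ and
\[
c_e=\sum_s\min(a_s,b_s)\,y_s,\qquad p_e=\sum_{g_s>0}g_sy_s,\qquad q_e=\sum_{g_s<0}|g_s|\,y_s.
\]
Then $p_e+c_e=\mu(A_e)=\mu(B_e)=q_e+c_e$. Slicing changes none of these elements. Merging can only increase $c_e$ and decrease $p_e+q_e$.

\begin{lemma}\label{lem:castle}
There is $L\in\N$ such that, for every $\delta>0$, some castle has heights at most $L$ and satisfies $p_e+q_e\preceq\delta c_e$ for all $e\in\Sigma$.
\end{lemma}

\begin{proof}
Start with towers of height one and treat the letters in turn. By the monotonicity just noted, it suffices to slice and merge a castle of heights at most $H$ into one of heights at most $2H^2$ that satisfies the inequality for one given letter. We omit that letter from the notation.

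Fix $n\ge4/\delta$. By Lemma~\ref{lem:wehrung}(2), we have $p=d+p'$ and $q=d+q'$ with $np',nq'\le c$. Below, $s$ ranges over the towers with $g_s>0$ and $t$ over those with $g_t<0$. Refinement gives
\[
d=\sum_{s,t}z_{st},\qquad \sum_tz_{st}\le g_sy_s,\qquad\sum_sz_{st}\le|g_t|y_t.
\]
Put $D_{st}=g_s|g_t|$. By Lemma~\ref{lem:divide}, choose $w_{st}$ with
\[
(nD_{st}+1)w_{st}\le z_{st}\le(nD_{st}+2)w_{st},
\]
and let $y_{st}=nw_{st}$. With $\lambda=nH^2/(nH^2+1)$ we have $D_{st}y_{st}\preceq\lambda z_{st}$. Thus $\sum_t|g_t|y_{st}\preceq\lambda y_s$ and $\sum_sg_sy_{st}\preceq\lambda y_t$. By Lemma~\ref{lem:states},
\[
\sum_t|g_t|y_{st}\le y_s,\qquad\sum_sg_sy_{st}\le y_t.
\]
So, for all pairs $(s,t)$ at once, we can cut $|g_t|$ slices of measure $y_{st}$ from $s$ and $g_s$ such slices from $t$, and merge them. The new tower has height at most $2H^2$, and it has equally many levels in $A$ and in $B$.

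Put $f=\sum D_{st}y_{st}$. The elements $\tilde c,\tilde p,\tilde q$ of the new castle satisfy $\tilde c=c+f$, $p=f+\tilde p$ and $q=f+\tilde q$. Moreover $d\preceq(1+2/n)f$. If $\tau(\tilde c)$ is finite, then
\[
\tau(\tilde p)=\tau(d)+\tau(p')-\tau(f)\le\tfrac2n\tau(f)+\tfrac1n\tau(c)\le\tfrac2n\tau(\tilde c).
\]
The same holds for $\tilde q$. Hence $\tilde p+\tilde q\preceq\delta\tilde c$.
\end{proof}

\subsection{Rewiring along chains.}
It matters below that $L$ is independent of $\delta$. The measures we construct combine two standard devices: linear interpolation along a long edge, and averaging along a directed path.

\begin{proposition}\label{prop:rewire}
For every scheme $\Sigma$ and $r\in\N$ there is a refinement $\Sigma'$ such that, in each realization of $\Sigma'$:
\begin{enumerate}
\item every $\Sigma$-word of length at most $r$ has an open set of fixed points;
\item there are probability measures $m_x$, $x\in X$, with $\|m_x-m_{ex}\|_1\le2/r$ for $e\in\Sigma$ and $x\in A_e$, such that $x\mapsto m_x$ is locally a fixed finite convex combination of maps $x\mapsto\delta_{wx}$, where the $w$ are $\Sigma'$-words.
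\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: making room.} Put $h=r+1$ and $\Omega=\Sigma\times\{1,\dots,2h\}\times\Z/h\Z$. With $L$ as in Lemma~\ref{lem:castle}, let $K=3L|\Omega|+1$, and take a castle for $\delta=1/(K+1)$. For each tower $s$ choose $w_s$ with $Kw_s\le y_s\le(K+1)w_s$. Slice $s$ into one \emph{spare} tower of measure $w_s$ and towers $s_{e,j,i}$, $(e,j,i)\in\Omega$, each of measure at least $3Lw_s$. Give $s_{e,j,i}$ the \emph{colour} $i$, and give the spare towers colour $0$.

Fix $e\in\Sigma$. In every slice of $s$ except the spare one, pair $\min(a_s,b_s)$ levels in $A_e$ with as many levels in $B_e$. Let $A_e'\subseteq A_e$ and $B_e'\subseteq B_e$ be the unions of the levels left unpaired on the respective sides. With $u_e=\sum_s\min(a_s,b_s)w_s$, we have
\[
\mu(A_e')=p_e+u_e,\qquad\mu(B_e')=q_e+u_e,\qquad c_e\le(K+1)u_e.
\]
Since $p_e+c_e=q_e+c_e$, separativity gives $\mu(A_e')=\mu(B_e')$. The choice of $\delta$ gives $\mu(A_e')\preceq2u_e$.

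For each $(j,i)$, select one paired $A_e$-level in every tower $s_{e,j,i}$ that has one, and let $W_{e,j,i}$ be their union. As $\min(a_s,b_s)\le L$, we have $\mu(W_{e,j,i})\ge3u_e$. Lemma~\ref{lem:states} now yields
\begin{equation}\label{eq:room}
\mu(A_e')=\mu(B_e')\le\mu(W_{e,j,i}).
\end{equation}

\emph{Step 2: the refinement.} Choose a base level in each tower, and introduce a \emph{tower letter} from it to every other level. The pairing defines a term $t_e$ in these letters, from $A_e\setminus A_e'$ to $B_e\setminus B_e'$.

Still for fixed $e$, put $C_0=A_e'$ and $C_{2h+1}=B_e'$, and let $C_0^i$ and $C_{2h+1}^i$ be their parts of colour $i$. By \eqref{eq:room} and (V2), choose $C_j^i\subseteq W_{e,j,i+1}$ of measure $\mu(C_0^i)$ for $1\le j\le h$, and of measure $\mu(C_{2h+1}^i)$ for $h<j\le2h$. Put $C_j=\bigsqcup_iC_j^i$. Introduce a letter from $C_j^i$ to $C_{j+1}^i$ for all $i$ and all $0\le j\le2h$ with $j\ne h$, and one letter from $C_h$ to $C_{h+1}$. They give terms $\rho_j$ from $C_j$ to $C_{j+1}$.

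The sets $C_0,\dots,C_{2h}$ are disjoint subsets of $A_e$. Let $D$ be the rest of $A_e$, and replace $e$ by the term
\[
\big(t_e\circ(\rho_0\sqcup\dots\sqcup\rho_{2h-1}\sqcup\mathrm{id}_D)\big)\sqcup\rho_{2h},
\]
which goes from $A_e$ to $B_e$. This defines $\Sigma'$.

\emph{Step 3: the graph of fibres.} Fix a realization. The tower letters partition $U$ into finite \emph{fibres}, each meeting every level of its tower once. We write $[z]$ for the fibre of $z$ and identify it with its point in the base. For each $e$ and $z_0\in A_e'$, the maps $\rho_j$ produce a \emph{chain} $z_0,z_1,\dots,z_{2h+1}$. Call $z_1,\dots,z_{2h}$ its \emph{interior} points. By the choice of the sets $W_{e,j,i}$, each fibre contains at most one interior point of at most one chain.

Let $\mathcal H$ be the multigraph on the fibres that has an edge joining $[z_j]$ and $[z_{j+1}]$ for each chain and each $j$. A letter of $\Sigma$ either preserves the fibre of a point or moves it along one edge.

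We claim that every cycle in $\mathcal H$ has length at least $h$. Call the edges with $j=h$, and their endpoints, \emph{middle}. Orient every other edge towards the nearer end of its chain. Each vertex then has at most one outgoing edge. A cycle without middle edges is therefore directed. The colour is constant along directed edges, except that it drops by one along the edges $z_1\to z_0$ and $z_{2h}\to z_{2h+1}$. A directed cycle contains such an edge, and hence at least $h$ of them.

Now consider a cycle containing middle edges, and delete them. A vertex lies on at most one middle edge, and no middle edge is a loop. So we are left with arcs, each joining two distinct middle vertices. Such an arc is the union of two directed paths, possibly of length zero, that start at these vertices and end at a common vertex. For its first $h-1$ edges, the directed path from a middle vertex stays in the interior of its own half-chain. Distinct half-chains have disjoint interiors in $\mathcal H$, so one of the two paths has length at least $h$. This proves the claim.

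Suppose that a $\Sigma$-word of length at most $r$ fixes $x$. Near $x$ it is a $\Sigma'$-word tracing a closed walk of length less than $h$ in $\mathcal H$. By the claim, this walk reduces to a point by cancelling backtracks. A backtrack is a subword $\rho^{-1}t\rho$, where $\rho$ is a letter or an inverse letter and $t$ is a word in tower letters fixing the current point. Such a $t$ is the identity on a whole level, so the subword is locally the identity. After all cancellations, what remains is a word in tower letters that fixes $x$. This proves (1).

\emph{Step 4: the measures.} Define a Markov kernel $P$ on the fibres by
\[
\delta_{[z_j]}P=\Big(1-\frac j{2h+1}\Big)\delta_{[z_0]}+\frac j{2h+1}\,\delta_{[z_{2h+1}]}
\]
for interior points $z_j$, and by $\delta_\omega P=\delta_\omega$ for the remaining fibres $\omega$. Put
\[
m_x=\frac1{2h}\sum_{k=1}^{2h}\delta_{[x]}P^k\quad(x\in U),\qquad m_x=\delta_x\quad(x\notin U).
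\]
The cases in the definition of $P$ are clopen and the ends of a chain are reached by words, so $m$ has the required local form.

For adjacent interior points, $\|\delta_{[z_j]}P-\delta_{[z_{j+1}]}P\|_1\le1/h$. Since $P$ is a contraction, the same bound holds for $m$. At the first edge of a chain, $\|\delta_{[z_1]}P-\delta_{[z_0]}\|_1\le1/h$. So $m_{z_1}$ is within $1/h$ of $\frac1{2h}\sum_{k=0}^{2h-1}\delta_{[z_0]}P^k$, which in turn is within $1/h$ of $m_{z_0}$. The last edge is symmetric. Thus $m$ changes by at most $2/h$ along any edge, which proves (2).
\end{proof}

\section{The range of the type semigroup}\label{sec:range}

We can now assemble the two constructions and prove the main results.

\begin{theorem}\label{thm:tame}
Let $M$ be a countable tame conical refinement monoid. There is an action of a countable elementary amenable group $\Gamma$ on a second countable, locally compact, zero-dimensional Hausdorff space $X$ such that
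\[
M\cong\Typ(\Gamma\ltimes X).
\]
In particular, $M$ is the type semigroup of an amenable second countable ample Hausdorff groupoid.
\end{theorem}

\begin{proof}
Write $M=\varinjlim M(E_k)$ by Lemma~\ref{lem:sequence}. Apply Proposition~\ref{prop:lift} to the connecting maps in order. The $k$-th application enlarges $E_{k+1}$ without changing its monoid, and leaves the earlier graphs alone.

The group $\Gamma=\varinjlim\Gamma(E_k)$ acts on the countable Boolean ring $\varinjlim\B(E_k)$, and hence on its Stone space $X$. It is an increasing union of quotients of the groups $\Gamma(E_k)$, so it is elementary amenable by Proposition~\ref{prop:amenable}. The presentation of the type semigroup of an action commutes with direct limits. Proposition~\ref{prop:typ} therefore gives $\Typ(\Gamma\ltimes X)\cong\varinjlim M(E_k)=M$.
\end{proof}

\begin{theorem}\label{thm:divisible}
For a countable weakly divisible conical refinement monoid $M$, the following are equivalent:
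\begin{enumerate}
\item $M$ is the type semigroup of an amenable ample Hausdorff groupoid;
\item $M$ is almost unperforated;
\item $M$ is the type semigroup of a principal, amenable, second countable ample Hausdorff groupoid.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Corollary~\ref{cor:necessary}. Assume (2). We may suppose that $M\ne0$, and take $(X,\mu)$ as in Section~\ref{sec:schemes}. Enumerate the pairs of compact open sets of equal measure. We build successive refinements in rounds, starting from the empty scheme. Round $n$ has three parts.

First, add a letter for the $n$-th pair. Second, use Lemma~\ref{lem:decide} to decide one earlier letter, or its inverse, on one compact open set. We schedule these countably many tasks so that each is eventually performed. Third, choose $\ell\in\N$ such that every letter introduced so far is locally a word of length at most $\ell$ in the current scheme, and apply Proposition~\ref{prop:rewire} with $r=n\ell$.

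Lemma~\ref{lem:limit} realizes all the letters compatibly by $\mu$-preserving homeomorphisms. Let $\G$ be the equivalence relation they generate. By Proposition~\ref{prop:rewire}(1), every word has an open set of fixed points, so any two words agree on a clopen subset of their common domain. The graphs of words restricted to compact open sets are thus a basis for a topology that makes $\G$ a second countable principal ample groupoid. This topology is Hausdorff, being finer than the product topology.

The measures $m^n_x$ obtained in round $n$ form a continuous system on the classes of $\G$, by their local form. For a fixed word $w$ of length $k$ and all large $n$, we have $\|m^n_x-m^n_{wx}\|_1\le2k/n$ throughout the domain of $w$. A compact subset of $\G$ is covered by the graphs of finitely many words, so $\G$ is amenable.

Finally, $\mu$ is invariant and induces a homomorphism $\Typ(\G)\to M$, which is onto by (V3). Sets of equal measure are joined by a letter, so they have the same class. With (V3), this shows that every element of $\Typ(\G)$ is the class of a single set, and then that the homomorphism is injective.
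\end{proof}

\begin{corollary}\label{cor:simple}
A countable simple conical refinement monoid $M$ is the type semigroup of an amenable ample Hausdorff groupoid if and only if it is almost unperforated. The groupoid can then be taken minimal, principal and second countable.
\end{corollary}

\begin{proof}
Suppose that some nonzero element is not a sum of two nonzero elements. By simplicity and refinement it generates $M$ freely, so $M\cong\Z^+$ is realized by a point.

Otherwise, every $x\ne0$ is a sum $x_1+x_2$ of nonzero elements. Simplicity and Lemma~\ref{lem:wehrung}(1) give a nonzero $w\le x_1,x_2$. Write $x=2w+y$. Since $y\le nw$ for some $n$, the same lemma gives $w=\sum_jw_j$ with $x=\sum_j(j+2)w_j$. So $M$ is weakly divisible, and Theorem~\ref{thm:divisible} applies. For nonempty compact open sets $U,V$ we have $[V]\le n[U]$ for some $n$, so every orbit meeting $V$ meets $U$. Hence the groupoid is minimal.
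\end{proof}

\begin{example}
Neither realization theorem contains the other. The monoid $\langle p,q:p=p+q\rangle$ is tame but not weakly divisible. The monoid $\{0\}\cup(\mathbb Q_{>0}\times\Z/2\Z)$ is a weakly divisible, almost unperforated conical refinement monoid. In it $2(1,0)=2(1,1)$, although $(1,0)\not\le(1,1)$. It is not tame, because $2a\le2b$ implies $a\le b$ in tame monoids \cite{AG}.
\end{example}

\begin{remark}
By Corollary~\ref{cor:necessary}, almost unperforation is necessary for every monoid. We do not know whether it is sufficient for all countable conical refinement monoids. The cases that remain are neither tame nor weakly divisible. It would also be interesting to know whether the monoids of Theorem~\ref{thm:divisible} can be realized by actions of amenable groups.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADR} \textsc{C. Anantharaman-Delaroche, J. Renault}, Amenable groupoids, \emph{Monogr. Enseign. Math.} \textbf{36}, Geneva, 2000.

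\bibitem{ABCPV} \textsc{P. Ara, J. Bosa, L. Cantier, E. Pardo, E. Vilalta}, Super adaptable graphs and the realization problem, arXiv:2609.21420.

\bibitem{ABP} \textsc{P. Ara, J. Bosa, E. Pardo}, Refinement monoids and adaptable separated graphs, \emph{Semigroup Forum} \textbf{101} (2020), 19--36.

\bibitem{ABPS} \textsc{P. Ara, J. Bosa, E. Pardo, A. Sims}, The groupoids of adaptable separated graphs and their type semigroups, arXiv:1904.05197.

\bibitem{AG} \textsc{P. Ara, K.R. Goodearl}, Tame and wild refinement monoids, \emph{Semigroup Forum} \textbf{91} (2015), 1--27.

\bibitem{AGOP} \textsc{P. Ara, K.R. Goodearl, K.C. O'Meara, E. Pardo}, Separative cancellation for projective modules over exchange rings, \emph{Israel J. Math.} \textbf{105} (1998), 105--137.

\bibitem{AP96} \textsc{P. Ara, E. Pardo}, Refinement monoids with weak comparability and applications to regular rings and $C^*$-algebras, \emph{Proc. Amer. Math. Soc.} \textbf{124} (1996), 715--720.

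\bibitem{AP16} \textsc{P. Ara, E. Pardo}, Primely generated refinement monoids, \emph{Israel J. Math.} \textbf{214} (2016), 379--419.

\bibitem{BP} \textsc{P. Boldrini, A. Prasad}, Topologically free minimal actions without dynamical comparison, arXiv:2607.01896.

\bibitem{Chen} \textsc{H. Chen}, On separative refinement monoids, \emph{Bull. Korean Math. Soc.} \textbf{46} (2009), 489--498.

\bibitem{Dob} \textsc{H. Dobbertin}, Refinement monoids, Vaught monoids, and Boolean algebras, \emph{Math. Ann.} \textbf{265} (1983), 473--487.

\bibitem{ET} \textsc{G. Elek, \'A. Tim\'ar}, The almost finite--purely infinite dichotomy for minimal amenable ample groupoids, arXiv:2610.06713.

\bibitem{GL} \textsc{E. Glasner, C. Liu}, Comparison and almost finiteness for actions of amenable groups, arXiv:2609.23702.

\bibitem{Kerr} \textsc{D. Kerr}, Dimension, comparison, and almost finiteness, \emph{J. Eur. Math. Soc.} \textbf{22} (2020), 3697--3745.

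\bibitem{LMW} \textsc{C. Liu, X. Ma, J. Wu}, Groupoid strict comparison for ample groupoids: fiberwise supramenability and topological amenability, arXiv:2610.08511.

\bibitem{OPR} \textsc{E. Ortega, F. Perera, M. R{\o}rdam}, The corona factorization property, stability, and the Cuntz semigroup of a $C^*$-algebra, \emph{Int. Math. Res. Not.} (2012), 34--66.

\bibitem{Weh92} \textsc{F. Wehrung}, Injective positively ordered monoids I, \emph{J. Pure Appl. Algebra} \textbf{83} (1992), 43--82.

\bibitem{Weh} \textsc{F. Wehrung}, Refinement monoids, equidecomposability types, and Boolean inverse semigroups, \emph{Lecture Notes in Math.} \textbf{2188}, Springer, 2017.

\end{thebibliography}
\end{document}
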